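\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Grushko theorem for groups with unique roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grushko's theorem, uniquely divisible groups, adjoining roots, folding}
\subjclass[2020]{Primary: 20E06; Secondary: 20E08, 20F65}

\begin{document}

\begin{abstract}
A $\Q$--group is a group in which every element has exactly one $n$--th root for every $n$. We show that the free product, in the variety of $\Q$--groups, of arbitrary nontrivial $\Q$--groups of ranks $d_1,\dotsc,d_p$ has rank at least $\sum(d_i+1)/2$. In fact there is an invariant, within a factor of two of the rank, which is exactly additive. We do not decide whether the rank itself is additive.
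\end{abstract}

\maketitle

\section{Introduction}

By Grushko's theorem, the rank of a free product is the sum of the ranks of its factors. This paper concerns the same question for groups with unique roots, where extracting a root is one of the operations allowed in generating a group.

\begin{definition}[\cite{baumslag,mr}]
A \emph{$\Q$--group}, or uniquely divisible group, is a group in which $x\mapsto x^n$ is a bijection for every $n\geq1$. If $H$ is a subset of a $\Q$--group $A$, then $\overline H$ is the smallest subgroup which contains $H$ and is closed under taking roots. The \emph{rank} $d(A)$ is the least size of a set $H$ with $\overline H=A$.
\end{definition}

The $\Q$--groups form a variety, whose free product we denote by $\circledast$. The symbol $*$ and the words ``subgroup'' and ``finitely generated'' keep their ordinary meanings. Each factor of a free product is a retract, so
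\[\max_i d(A_i)\leq d(A_1\circledast\dotsb\circledast A_p)\leq\sum_i d(A_i).\]
We show that the upper bound is right to within a factor of two, however many factors there are.

\begin{theorem}[A Grushko theorem for $\Q$--groups]\label{main}
There is an isomorphism invariant $\kappa$ of nontrivial $\Q$--groups of finite rank such that
\begin{itemize}
\item $\frac12(d(A)+1)\leq\kappa(A)\leq d(A)$,
\item $\kappa(A_1\circledast\dotsb\circledast A_p)=\kappa(A_1)+\dotsb+\kappa(A_p)$.
\end{itemize}
In particular,
\[d(A_1\circledast\dotsb\circledast A_p)\geq\sum_{i=1}^p\frac{d(A_i)+1}{2}.\]
\end{theorem}

This falls short of the exact analogue of Grushko's theorem: we neither prove nor disprove that $d$ is additive. For two factors the inequality adds little to the trivial bound. Its force is that the constant does not depend on $p$.

The usual proof of Grushko's theorem folds a graph of generators onto the graph of groups of the free product~\cite{stallings}. Two things go wrong here. First, generating a $\Q$--group can take any number of root extractions, and folding charges each of them as a new generator. Second, $A\circledast B$ is built from $A*B$ by an infinite tower of cyclic amalgams, and the generators can lie at any height in the tower.

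\begin{example}[Generators need not come from $A*B$]
Let $a\in A$ and $b\in B$ be nontrivial, and let $t\in A\circledast B$ be the square root of $ab$. Then $a^{-1}t=bt^{-1}$, so $(a^{-1}t)^2=a^{-1}\cdot tbt^{-1}$. Hence $\overline{A\cup tBt^{-1}}$ contains $t$, and is all of $A\circledast B$.
\end{example}

We therefore need a measure of the size of a subgroup which does not grow when a root is extracted, and which loses nothing from one floor of the tower to the next. We write down five axioms for such a measure, and show in Theorem~\ref{extension} that they pass from the vertex groups of a cyclic splitting to the whole group.

A root of a hyperbolic element enters the proof only as an element which conjugates one hyperbolic element of a subgroup to another. No argument that uses so little can improve the constant.

\begin{example}[Where the factor of two comes from]
In $\Z^d*\Z^d$, with bases $a_i$ and $b_i$, let $H=\gen{a_1,b_1,a_2b_2,\dotsc,a_db_d}$. For each $i$,
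\[a_i(a_1b_1)a_i^{-1}=a_1\,(a_ib_i)\,b_1\,(a_ib_i)^{-1}\in H.\]
Thus $d+1$ generators, together with such conjugating elements, generate a free product of two groups of ordinary rank $d$.
\end{example}

Before turning to the proof we describe some earlier work. Free objects and free products of groups with unique roots were studied by Baumslag~\cite{baumslag}. The tower we use goes back to that paper; see also Myasnikov and Remeslennikov~\cite{mr}. Grushko's theorem need not survive a change of category: Lucchini showed that it fails for profinite groups~\cite{lucchini}.

Weidmann proved that adjoining a root does not lower the ordinary rank~\cite{weidmann}. This bears on the second difficulty above, but not on the first. Louder studied the first. He showed that the Scott complexity, which counts the factors in a Grushko decomposition, does not increase when one adjoins roots and passes to a quotient in which the original group embeds~\cite{louder}. His proof cuts mapping cylinders into rectangles and counts half-edges as the rectangles are attached. We use that count in Lemma~\ref{rectangle}, extended to allow cyclic edge groups and weighted vertex groups. The bound $d(A_1\circledast\dotsb\circledast A_p)\geq p$ can be obtained from the cocycle methods of Peterson and Thom~\cite{pt}. Neither the Scott complexity nor the first $\ell^2$--Betti number controls the ranks of the factors, and we know of no earlier result which bounds their sum linearly.

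\begin{corollary}
A nontrivial $\Q$--group of rank $n$ is a free product of $p\leq n$ nontrivial $\Q$--groups which are indecomposable under $\circledast$. In any such decomposition the ranks of the factors add up to at most $2n-p$.
\end{corollary}

Indeed, Theorem~\ref{main} gives both bounds for every decomposition, and a decomposition with as many nontrivial factors as possible has indecomposable factors.

\section{Complexities, trees, and towers of roots}

In this section we state the main technical theorem and deduce Theorem~\ref{main} from it. All groups are torsion-free, as $\Q$--groups are. All actions on trees are without inversions. We use Bass--Serre theory~\cite{serre} freely.

\subsection{Complexities}

A \emph{marking} of a group is a conjugation invariant set of nontrivial elements, which we call \emph{marked}. Subgroups inherit markings.

\begin{definition}[Complexity]
A \emph{complexity} on a group $G$ with a marking is a conjugation invariant real function $c$ on the finitely generated subgroups of $G$ which satisfies the following.
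\begin{enumerate}
\item[(C1)] $c(1)=0$. If $H\neq1$ then $c(H)\geq1$, with equality if $H$ is cyclic.
\item[(C2)] $c(\gen{H_1,\dotsc,H_s})\leq\sum c(H_i)$.
\item[(C3)] If the natural map $H_1*\dotsb*H_s\to G$ is not injective, then
\[c(\gen{H_1,\dotsc,H_s})\leq\sum c(H_i)-\tfrac12.\]
\item[(C4)] If $H\cap K$ contains a marked element then $c(\gen{H,K})\leq c(H)+c(K)-1$. If $H\cap tHt^{-1}$ contains a marked element then $c(\gen{H,t})\leq c(H)$.
\item[(C5)] If $t^q\in H$ for some $q\geq1$ then $c(\gen{H,t})\leq c(H)$.
\end{enumerate}
\end{definition}

A complexity remains one if we restrict it to a subgroup or shrink the marking. By (C1) and (C2), a subgroup with $n$ generators has complexity at most $n$.

\begin{lemma}\label{examples}
The following formulas for $H\neq1$, together with $c(1)=0$, define complexities.
\begin{itemize}
\item On a cyclic group with any marking, $c(H)=1$.
\item On a $\Q$--group with no marked elements, $c(H)=\frac12(d(\overline H)+1)$.
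\end{itemize}
\end{lemma}

\begin{proof}
The first is immediate. In the second, (C1) is clear, (C4) is vacuous, and (C5) holds because adjoining a root to $H$ does not change $\overline H$. For (C2) and (C3), discard the trivial $H_i$. If $s\geq1$ of them remain, then
\[c(\gen{H_1,\dotsc,H_s})\leq\tfrac12\Big(\sum d(\overline{H_i})+1\Big)=\sum c(H_i)-\tfrac12(s-1).\]
The natural map can fail to be injective only if $s\geq2$.
\end{proof}

\subsection{Trees}

\begin{definition}[Admissible Action]
An action of a group $G$ with a marking on a tree $T$ is \emph{admissible} if
\begin{itemize}
\item every edge stabilizer is cyclic, possibly trivial, and its nontrivial elements are marked;
\item every vertex stabilizer $G_v$ is given a complexity $c_v$ for the inherited marking, and $c_{gv}(gHg^{-1})=c_v(H)$.
\end{itemize}
\end{definition}

Fix an admissible action, and let $L\leq G$ be finitely generated. Any finite subset of $T$ lies in an $L$--invariant subtree $S$ with $L\backslash S$ finite. We call such a subtree \emph{cofinite}. Since $L$ and its edge stabilizers are finitely generated, so are its vertex stabilizers. Define
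\begin{equation}\label{formula}
c(L)=1+\sum_{v}\big(c_v(L_v)-1\big)+\#\{e\mid L_e=1\},
\end{equation}
where $v$ and $e$ run over representatives of the $L$--orbits of vertices and unoriented edges of $S$.

\begin{lemma}\label{basic}
The number $c(L)$ does not depend on $S$, is conjugation invariant, and satisfies (C1). Moreover:
\begin{enumerate}
\item If $L\leq G_v$ then $c(L)=c_v(L)$.
\item For every vertex $v$, $c(L)\geq c_v(L_v)$.
\item If all edge stabilizers are trivial then $c(L)=\sum_v c_v(L_v)+b_1(L\backslash S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two cofinite subtrees lie in a third, so suppose $S\subset S'$. Pair each vertex $u$ of $S'\setminus S$ with the edge $e$ which points from $u$ toward $S$. Then $L_u=L_e$ is cyclic. Whether or not it is trivial, the contributions of $u$ and $e$ to~\eqref{formula} add up to zero. Thus $c$ is well defined, and it is clearly conjugation invariant.

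For (1) take $S=\{v\}$. Statement (3) is a rearrangement of~\eqref{formula}. For (2), take $S$ containing $v$, and choose a maximal tree in $L\backslash S$. Pair each vertex $u$ other than the image of $v$ with the edge $e$ of this tree which points toward that image. If $L_e=1$ the pair contributes $c_u(L_u)\geq0$. If $L_e\neq1$ then $L_u\neq1$, and the pair contributes $c_u(L_u)-1\geq0$. The remaining edges make nonnegative contributions.

If $L$ has a nontrivial vertex stabilizer then $c(L)\geq1$ by (2). Otherwise $L$ is free, and $c(L)$ is its ordinary rank. An infinite cyclic group either acts freely or fixes a vertex, so (C1) follows.
\end{proof}

\begin{theorem}[Extension of Complexities]\label{extension}
For every admissible action, formula~\eqref{formula} defines a complexity on $G$.
\end{theorem}

The proof occupies Sections~\ref{moves}--\ref{relations}.

\subsection{Towers of roots}

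Fix nontrivial $\Q$--groups $A_1,\dotsc,A_p$ of finite rank, with $p\geq2$. In a group containing them, an element is \emph{parabolic} if it is conjugate into some $A_i$. We recall the standard construction of the free product~\cite{baumslag,mr}.

\begin{definition}[Separated]
A torsion-free group $G$ containing the $A_i$ is \emph{separated} if
\begin{itemize}
\item $A_i\cap gA_jg^{-1}\neq1$ only when $i=j$ and $g\in A_i$;
\item every nonparabolic element lies in a malnormal infinite cyclic subgroup.
\end{itemize}
\end{definition}

The group $G_0=A_1*\dotsb*A_p$ is separated.

\begin{lemma}\label{step}
Let $G$ be separated, let $w$ be a nonparabolic generator of a malnormal cyclic subgroup, and let $q\geq2$. Then $G'=G*_{w=t^q}\gen t$ is separated. No nontrivial parabolic element fixes an edge of its Bass--Serre tree.
\end{lemma}

\begin{proof}
An amalgam of torsion-free groups is torsion-free. Call the vertices whose stabilizers are conjugates of $\gen t$ \emph{root vertices}. At any other vertex, two distinct edges have trivial common stabilizer, since $\gen w$ is malnormal. Hence a nontrivial element fixes at most one root vertex. In particular $\gen t$ is malnormal in $G'$, and nontrivial elements have bounded fixed sets.

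If a nontrivial power of $w$ lay in $gA_ig^{-1}$, with $g\in G$, then so would $w$, which commutes with it. Thus a nontrivial element of $A_i$ fixes only the vertex stabilized by $G$. This proves the last assertion, and reduces the first condition of separation to the same condition in $G$.

Let $g\in G'$ be nonparabolic. If $g$ fixes a root vertex, it lies in a conjugate of $\gen t$. If it is elliptic and fixes no root vertex, we may assume it lies in a malnormal cyclic subgroup $Z$ of $G$. Malnormal cyclic subgroups which meet nontrivially are equal, so $Z$ meets every $G$--conjugate of $\gen w$ trivially. The nontrivial elements of $Z$ therefore fix just one vertex, and $Z$ is malnormal in $G'$.

Finally, if $g$ is hyperbolic, the stabilizer of its axis acts faithfully on the axis. Being torsion-free, it is an infinite cyclic group of translations. It is malnormal, since each of its nontrivial elements determines the axis.
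\end{proof}

The groups $A_i$ are countable. We can therefore apply Lemma~\ref{step} repeatedly to build a tower $G_0<G_1<\dotsb$ in which every nonparabolic element eventually acquires a root of every order. Let $\widehat G$ be the union. Parabolic elements already have roots. Roots are unique, because a root of $g\neq1$ commutes with $g$, and so lies in any malnormal subgroup containing $g$. Thus $\widehat G$ is a $\Q$--group. Homomorphisms from the $A_i$ to a $\Q$--group extend uniquely to each $G_k$, so
\[\widehat G=A_1\circledast\dotsb\circledast A_p.\]

Granting Theorem~\ref{extension}, we can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Define
\[\kappa(A)=\sup_c\ \inf_H\ c(H),\]
where $c$ ranges over the complexities on $A$ with no marked elements, and $H$ over the finitely generated subgroups with $\overline H=A$. We have $\kappa(A)\leq d(A)$ by (C1) and (C2), and $\kappa(A)\geq\frac12(d(A)+1)$ by Lemma~\ref{examples}.

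Let $c$ be a complexity on $\widehat G$. If $\overline{H_i}=A_i$ for each $i$, then $\overline{\gen{H_1,\dotsc,H_p}}=\widehat G$. Restricting $c$ to the factors and using (C2), we get $\kappa(\widehat G)\leq\sum\kappa(A_i)$.

For the reverse inequality, let $\gamma_i$ be any complexity on $A_i$ with no marked elements. Mark the nonparabolic elements of each $G_k$. The group $G_0$ acts on a tree with trivial edge stabilizers, whose vertex stabilizers are trivial or conjugate to the $A_i$. The $\gamma_i$ make this action admissible, so Theorem~\ref{extension} gives a complexity $c_0$ on $G_0$.

Suppose we have a complexity $c_k$ on $G_k$. An element of $G_k$ which is marked in $G_{k+1}$ is marked in $G_k$. By Lemma~\ref{step}, the nontrivial elements of the edge groups of $G_{k+1}=G_k*_{w=t^q}\gen t$ are marked. So $c_k$, together with the complexity on $\gen t$ from Lemma~\ref{examples}, gives an admissible action. Let $c_{k+1}$ be the resulting complexity. It extends $c_k$, by Lemma~\ref{basic}(1). Each instance of an axiom involves only finitely many elements, so the $c_k$ assemble into a complexity $c$ on $\widehat G$ with no marked elements.

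Let $H\leq\widehat G$ be finitely generated, with $\overline H=\widehat G$. The subgroups obtained from $H$ by successively adjoining finitely many roots form a directed family, whose union is $\overline H$. One of them, say $L$, contains a finite generating set of each $\Q$--group $A_i$. Choose $k$ with $L\leq G_k$. By (C5) and Lemma~\ref{basic}(2) and (3),
\[c(H)\geq c_k(L)\geq c_{k-1}(L\cap G_{k-1})\geq\dotsb\geq c_0(L\cap G_0)\geq\sum_i\gamma_i(L\cap A_i).\]
Each intersection here is a vertex stabilizer of the preceding group, so it is finitely generated. Also $\overline{L\cap A_i}=A_i$. Taking the infimum over $H$ and then the supremum over the $\gamma_i$ gives $\kappa(\widehat G)\geq\sum\kappa(A_i)$.
\end{proof}

\section{Moves on graphs over a tree}\label{moves}

Fix an admissible action of $G$ on $T$. We estimate $c$ by building graphs which map to $T$, and then identifying parts of them. We will need to identify half-edges one vertex at a time, so we allow the two halves of an edge to come apart.

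\begin{definition}[Loose Graph, Graph, Weight]
A \emph{loose graph over $T$} consists of two $G$--sets $V$ and $E$ with finitely many orbits, an equivariant \emph{origin} map $o\colon E\to V$, and an equivariant map $\pi$. The map $\pi$ sends $V$ to vertices of $T$, sends $E$ to oriented edges of $T$, and commutes with taking origins. The stabilizers $G_x$, $x\in V$, are required to be finitely generated.

A \emph{graph over $T$} is a loose graph with an equivariant involution $e\mapsto\bar e$ of $E$ which covers reversal of orientation.

The \emph{weight} of a loose graph $X$ is
\[\wt(X)=a(V)+\tfrac12\fr(E),\qquad a(V)=\sum_{x\in G\backslash V}\big(c_{\pi x}(G_x)-1\big),\]
where $\fr(E)$ is the number of free orbits in $E$.
\end{definition}

If $S$ is a cofinite subtree for $L$, then $G\times_LS$ is a graph over $T$, with $\pi[g,s]=gs$. Its set of components is $G/L$, and
\begin{equation}\label{weight}
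\wt(G\times_LS)=c(L)-1.
\end{equation}

To \emph{identify} two points of a $G$--set is to pass to the quotient by the smallest invariant equivalence relation which relates them. We only identify points with the same image in $T$.

For $x,y\in V$ with $\pi x=\pi y$, let $\Lambda(x,y)$ be the graph with vertex set $V$ and an edge from $gx$ to $gy$ for each $g\in G$. The quotient of $V$ obtained by identifying $x$ and $y$ is the set of components of $\Lambda(x,y)$.

\begin{lemma}[Identifying Vertices]\label{vertices}
Identifying $x$ and $y$ raises $a(V)$
\begin{enumerate}
\item by at most $1$;
\item by at most $\frac12$, if $\Lambda(x,y)$ is not a forest;
\item not at all, if $x=y$ or $G_x\cap G_y$ contains a marked element.
\end{enumerate}
Statements (1) and (3) use only (C1), (C2) and (C4) for the functions $c_v$.
\end{lemma}

\begin{proof}
Assume $x\neq y$, and put $v=\pi x$.

If $x$ and $y$ lie in different orbits, then these orbits are replaced by one, with stabilizer $\gen{G_x,G_y}$. The change in $a(V)$ is
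\[c_v(\gen{G_x,G_y})-c_v(G_x)-c_v(G_y)+1.\]
If $G_x*G_y\to G$ is injective, each component of $\Lambda(x,y)$ is a point or a copy of the Bass--Serre tree of $G_x*G_y$. The three statements follow from (C2), (C3) and (C4).

If $y=tx$, then $1\neq t\in G_v$ and $G_y=tG_xt^{-1}$. The new stabilizer is $\gen{G_x,t}$, and the change is $c_v(\gen{G_x,t})-c_v(G_x)$. If $G_x*\gen t\to G$ is injective, each component is a point or a copy of the tree of $G_x*\gen t$, regarded as an HNN extension over the trivial group. Since $c_v(\gen t)=1$, the same axioms apply.
\end{proof}

\begin{lemma}[Identifying Edges]\label{edges}
Let $e\neq f$ be elements of $E$ with $\pi e=\pi f$. Either identifying them lowers $\fr(E)$ by one, or it leaves $\fr(E)$ unchanged and $G_e\cap G_f$ contains a marked element.
\end{lemma}

\begin{proof}
If $G_e$ and $G_f$ are both nontrivial, then they meet nontrivially in the cyclic group $G_{\pi e}$, and no free orbit is affected. Otherwise one of the two, say $e$, lies in a free orbit. Either this orbit is absorbed into a different one, or $f=te$ with $t\neq1$ and the orbit ceases to be free.
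\end{proof}

Our first move is the equivariant fold of Stallings and of Bestvina and Feighn~\cite{bf}.

\begin{definition}[Fold]
Let $e\neq f$ be edges of a graph over $T$ with $o(e)=o(f)$ and $\pi e=\pi f$. To \emph{fold} them is to identify $e$ with $f$, $\bar e$ with $\bar f$, and $o(\bar e)$ with $o(\bar f)$.
\end{definition}

\begin{lemma}[Folding]\label{folding}
Folds do not increase weight. If $X$ is a graph over $T$ whose components are permuted transitively, and $L$ is the stabilizer of a component, then $L$ is finitely generated and
\[c(L)\leq\wt(X)+1.\]
\end{lemma}

\begin{proof}
As there are no inversions, $e$ and $\bar e$ lie over different orbits of oriented edges of $T$. By Lemma~\ref{edges}, either $\fr(E)$ falls by two, or a marked element fixes both $o(\bar e)$ and $o(\bar f)$. Apply Lemma~\ref{vertices}(1) in the first case and Lemma~\ref{vertices}(3) in the second.

A fold either lowers the number of orbits of edges, or enlarges an edge stabilizer inside a cyclic group. So every sequence of folds is finite. Folds do not change the $G$--set of components. When no fold is possible, $\pi$ is locally injective, and so embeds each component in $T$. The graph is then $G\times_LS$ for a cofinite subtree $S$, on which $L$ acts with finitely generated vertex stabilizers. Thus $L$ is finitely generated, and the inequality follows from~\eqref{weight}.
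\end{proof}

A fold creates no new connection between components. The next move can do so, and it is still free of charge. This is why a root costs nothing.

\begin{definition}[Rectangle]
A \emph{rectangle} in a loose graph consists of edges $e_1,e_2$ with origin $x$ and edges $f_1,f_2$ with origin $y$, such that $\pi e_i=\pi f_i$ and $\pi e_1\neq\pi e_2$. To \emph{collapse} it is to identify $x$ with $y$, $e_1$ with $f_1$, and $e_2$ with $f_2$.
\end{definition}

\begin{lemma}[Rectangle Lemma]\label{rectangle}
Collapsing a rectangle does not increase weight.
\end{lemma}

\begin{proof}
Identifications never raise $\fr(E)$. By Lemma~\ref{vertices}(3) we may assume that $x\neq y$ and that no marked element fixes both. Then $e_1\neq f_1$, and $\fr(E)$ falls by at least one, by Lemma~\ref{edges}. If $\Lambda=\Lambda(x,y)$ is not a forest, we are done by Lemma~\ref{vertices}(2).

Suppose $\Lambda$ is a forest. By Lemma~\ref{vertices}(1), it is enough to show that $\fr(E)$ falls by two. Let $\Lambda'$ be the graph with vertex set $E$ and an edge $(g,i)$ from $ge_i$ to $gf_i$, for each $g\in G$ and $i\in\{1,2\}$. The new edge set $E'$ is the set of components of $\Lambda'$.

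The origin map extends to a map of graphs $\Lambda'\to\Lambda$ which sends $(g,i)$ to $g$. The map $\pi$ is constant on each component of $\Lambda'$, so $(g,1)$ and $(g,2)$ lie in different components. An embedded cycle in $\Lambda'$ would therefore map to a nontrivial closed path in $\Lambda$ which crosses no edge twice. Hence $\Lambda'$ is a forest.

The group $G$ acts freely on the edges of $\Lambda'$, with two orbits. Let $Z$ be a component and $C$ its stabilizer. Since $C$ fixes an edge of $T$, it is trivial or infinite cyclic. It is also the fundamental group of the finite graph of groups $C\backslash Z$, whose edge groups are trivial and whose vertex groups are trivial or infinite cyclic. Computing the Euler characteristic of $C$ gives
\[\#\{\text{free vertex orbits in }Z\}-\#\{\text{edge orbits in }Z\}=
\begin{cases}1&\text{if }C=1,\\0&\text{if }C\cong\Z.\end{cases}\]
Summing over the orbits of components, we find $\fr(E)-2=\fr(E')$.
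\end{proof}

\section{Gluing graphs over a tree}\label{gluing}

We can now verify every axiom except (C3).

\begin{lemma}[Gluing Axes]\label{axes}
Let $X$ be a graph over $T$, and let $h\in G$ be hyperbolic. Let $\ell$ and $\ell'$ be $h$--invariant lines in $X$, each of which $\pi$ maps isomorphically onto the axis of $h$. Identifying corresponding vertices and edges of $\ell$ and $\ell'$ gives a graph over $T$ of weight at most $\wt(X)$.
\end{lemma}

\begin{proof}
The two edges which leave a vertex of $\ell$ along $\ell$, and the corresponding edges of $\ell'$, form a rectangle. There are finitely many of these up to the action of $\gen h$. Regard $X$ as a loose graph and collapse them one after another. The image of a rectangle under a collapse is a rectangle, so Lemma~\ref{rectangle} applies each time. At the end, both orientations of every edge of $\ell$ have been identified with their counterparts in $\ell'$. The involution therefore descends to the quotient.
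\end{proof}

\begin{lemma}\label{most}
For every admissible action, the function $c$ satisfies (C2), (C4) and (C5).
\end{lemma}

\begin{proof}
We treat $\gen{H,K}$ and $\gen{H,t}$ together.
\begin{itemize}
\item For $\gen{H,K}$, let $X=(G\times_HS)\sqcup(G\times_KS')$, and let $Y$ and $Y'$ be the components $[1,S]$ and $[1,S']$. Then $\wt(X)+1=c(H)+c(K)-1$.
\item For $\gen{H,t}$, let $X=G\times_HS$, $Y=[1,S]$, $Y'=tY$ and $K=tHt^{-1}$. Then $\wt(X)+1=c(H)$.
\end{itemize}
In both cases $Y$ and $Y'$ embed in $T$, and have stabilizers $H$ and $K$. By enlarging the subtrees we can arrange that both images contain any given vertex. If we glue $Y$ to $Y'$ along a nonempty set, the components of the result are permuted transitively, with stabilizer $\gen{H,K}$ or $\gen{H,t}$. By Lemma~\ref{folding}, it remains to bound the weight added by the gluing.

Gluing at one vertex adds at most $1$. This gives (C2) for two subgroups, and hence for any number.

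Let $1\neq h\in H\cap K$. If $h$ is hyperbolic, its axis lies in both images, and gluing along it adds nothing, by Lemma~\ref{axes}. If $h$ is marked and fixes a vertex $v$, glue the two copies of $v$. This adds nothing, by Lemma~\ref{vertices}(3). We have proved (C4).

For (C5) we may assume $t\neq1$. Then $h=t^q$ is a nontrivial element of $H\cap tHt^{-1}$. The only case not yet covered is that $h$ is elliptic and unmarked. Then $h$ fixes no edge, so it fixes a unique vertex $v$, and $t$ fixes $v$ too. Gluing the two copies of $v$ replaces the stabilizer $H_v$ by $\gen{H_v,t}$. This adds nothing, by (C5) for $c_v$.
\end{proof}

\section{Folding up to the first relation}\label{relations}

To prove (C3) we must turn a relation into a saving of $\frac12$. We fold equivariantly for the abstract free product, rather than for $G$, and stop as soon as a relation appears in a vertex stabilizer.

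\begin{proof}[Proof of Theorem~\ref{extension}]
By Lemmas~\ref{basic} and~\ref{most}, only (C3) remains. Let $P=H_1*\dotsb*H_s$, and suppose that the natural map $\rho\colon P\to G$ is not injective. Let $P$ act on $T$ through $\rho$, and mark those elements of $P$ whose images are marked.

\smallskip
\noindent\textbf{Weights for $P$.}
Let $R$ be the Bass--Serre tree of the free product $P$. For a vertex $v$ of $T$, the group $P_v=\rho^{-1}(G_v)$ acts on $R$ with trivial edge stabilizers. Each of its vertex stabilizers lies in a conjugate of some $H_i$, so $\rho$ embeds it in $G_v$. Pulling back $c_v$ makes this action admissible. By Lemmas~\ref{basic} and~\ref{most}, formula~\eqref{formula} gives a function $\phi_v$ on the finitely generated subgroups of $P_v$ which satisfies (C1), (C2) and (C4). The family $\{\phi_v\}$ is $P$--equivariant.

If $Q=Q_1*\dotsb*Q_m*F_b$ is the decomposition of $Q\leq P_v$ induced by $R$, then by Lemma~\ref{basic}(3)
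\[\phi_v(Q)=\sum_j c_v(\rho Q_j)+b.\]
Hence $c_v(\rho Q)\leq\phi_v(Q)$, by (C1) and (C2) for $c_v$. Moreover,
\begin{equation}\label{strict}
c_v(\rho Q)\leq\phi_v(Q)-\tfrac12\quad\text{if $\rho$ is not injective on $Q$.}
\end{equation}
Indeed, if $\rho$ kills an element of a basis of $F_b$, then (C2) gives a saving of $1$. If not, apply (C3) for $c_v$ to the groups $\rho Q_j$ and the $b$ infinite cyclic groups generated by the images of that basis.

Define graphs over $T$ for the group $P$ as before, and write $\wt_\phi$ for their weight, computed with the $\phi_v$. Lemma~\ref{vertices}(1) and (3) hold for these graphs.

\smallskip
\noindent\textbf{Folding.}
Choose cofinite subtrees $S_i$ for the $H_i$, all containing a vertex $v_0$. The graph $P\times_{H_i}S_i$ has weight $c(H_i)-1$. Take the disjoint union of these graphs, and identify the $s$ points $[1,v_0]$. The result is connected. By Lemma~\ref{vertices}(1), its weight is at most $\sum c(H_i)-1$.

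Call a graph for $P$ \emph{faithful} if $\rho$ is injective on each of its vertex stabilizers. Suppose we fold edges $e$ and $f$, with common origin $x$, in a faithful graph. The stabilizer $C$ of $\pi e$ in $P_x$ embeds in $G_{\pi e}$. So $C$ is cyclic, and its nontrivial elements are marked. It contains $P_e$, $P_f$, and any element taking $e$ to $f$. Two things follow. The proofs of Lemma~\ref{edges} and of the first assertion of Lemma~\ref{folding} apply, so the fold does not increase $\wt_\phi$. Also, $\rho$ is injective on every edge stabilizer of the folded graph.

Starting from the graph above, fold for as long as the graph is faithful. The process stops, because each fold lowers the number of edge orbits or enlarges the image of an edge stabilizer inside a cyclic subgroup of $G$. It cannot stop at a faithful graph. Such a graph would be connected and admit no fold, so it would embed in $T$, and then $\ker\rho$ would fix all of its vertices.

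We therefore reach a connected graph $Y$, possibly the initial one, such that
\begin{itemize}
\item $\wt_\phi(Y)\leq\sum c(H_i)-1$;
\item $\rho$ is injective on every edge stabilizer;
\item $\rho$ is not injective on some vertex stabilizer.
\end{itemize}

\smallskip
\noindent\textbf{Returning to $G$.}
Let $X=G\times_PY$, the quotient of $G\times Y$ by $(g\rho(p),y)\sim(g,py)$. This is a graph over $T$ for $G$. It has the same orbits as $Y$, and its stabilizers are conjugate to the images under $\rho$ of those of $Y$. The number of free orbits of edges is unchanged. No vertex contributes more than before, and by~\eqref{strict} some vertex contributes at least $\frac12$ less. The set of components of $X$ is $G/\rho(P)$. By Lemma~\ref{folding},
\[c(\rho P)\leq\wt(X)+1\leq\wt_\phi(Y)+\tfrac12\leq\sum c(H_i)-\tfrac12.\qedhere\]
\end{proof}

\end{document}
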